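# Discrete homology of Golod–Shafarevich groups and bad spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second mod $p$ homology of a Golod–Shafarevich pro-$p$ group, regarded as a discrete group, is uncountable. This settles Mislin's comparison question for all pro-$p$ groups of positive deficiency. We also determine which finite $2$-complexes with $\chi\le 0$, and which wedges of finite complexes, are $p$-good.

## 1. Introduction

### 1.1. Main result

Fix a prime $p$. A pro-$p$ group is a *Golod–Shafarevich group* if it has a pro-$p$ presentation $\langle x_1,\dots,x_d\mid r_1,r_2,\dots\rangle$ such that
$$\delta:=dt-1-\sum_j t^{\deg r_j}>0 \tag{1.1}$$
for some $0<t<1$. Here $\deg r$ is the largest $n$ such that $r-1$ lies in the $n$-th power of the augmentation ideal of the completed $\mathbb F_p$-algebra of the free pro-$p$ group.

**Theorem A.** *Let $G$ be a finitely generated pro-$p$ group. If some open subgroup of $G$ maps onto a Golod–Shafarevich group, then $H_2(G)$ is uncountable.*

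[Coefficients are $\mathbb F_p$ unless others are shown. The (co)homology of a pro-$p$ group is that of the underlying discrete group, unless it is marked "cont". We write $d(G)$ for the least number of topological generators, and $\log$ for $\log_p$.]

Since $H^2_{\rm cont}(G)$ is countable, such a group has central extensions by $\mathbb Z/p$ that do not come from extensions of pro-$p$ groups. The same method gives a restriction valid for all finitely generated pro-$p$ groups.

**Theorem B.** *Let $G$ be a finitely generated pro-$p$ group with $H_2(G)$ countable. There is a constant $C$ such that every proper open normal subgroup $V$ satisfies*
$$d(V)\le C\,|G:V|^{1/2}\log|G:V|.$$

**Remark 1.1.** The exponent $1/2$ cannot be lowered.

[The remarks of this section are proved in Section 6.]

### 1.2. Group theory

Mislin asked for which pro-$p$ groups the comparison maps $\varphi^n\colon H^n_{\rm cont}(G)\to H^n(G)$ are isomorphisms [FKRS, Question 1]. He proved that they are isomorphisms when $G$ is poly-$\mathbb Z_p$ by finite [FKRS, Theorem 2.10]. The map $\varphi^2$ is not surjective if $G$ is finitely generated but not finitely presented [FKRS, Theorem A].

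Ivanov and Mikhailov found the first finitely presented groups for which $\varphi^2$ is not surjective: the non-abelian free pro-$p$ groups [IM2]. Their proof passes to a quotient of lamplighter type, so it needs a map onto $\mathbb Z_p$. Many Golod–Shafarevich groups have no open subgroup with such a map. Examples are Galois groups of Hilbert $p$-class field towers that satisfy (1.1), and the completions of Ershov's Golod–Shafarevich groups with property (T) [E1]. Theorem A covers all of them.

It also answers Mislin's question completely for groups of *positive deficiency*, that is, groups having a finite presentation with more generators than relators.

**Corollary 1.2.** *For a pro-$p$ group $G$ of positive deficiency the following are equivalent:*

1. *$\varphi^n$ is an isomorphism for all $n$;*
2. *$\varphi^2$ is an isomorphism;*
3. *$H_2(G)$ is countable;*
4. *every open subgroup of $G$ can be generated by two elements.*

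### 1.3. Bousfield–Kan theory

A space $X$ is *$p$-good* if the map $X\to X^\wedge$ to its Bousfield–Kan $\mathbb F_p$-completion is a homology isomorphism. Otherwise it is *$p$-bad* [BK]. It is not known in general which finite complexes are $p$-good.

Bousfield proved that $S^1\vee S^n$ is $p$-bad for $n\ge1$ [Bo]. Golub recently proved that $A\vee B$ is $\mathbb Q$-bad whenever $H_1(A;\mathbb Q)\ne0$ and $B$ is not rationally acyclic [Gol]. Both proofs depend on a map to a circle or to its completion. The next theorem does not assume one for wedges.

**Theorem C.** *Let $X$ be a connected finite CW complex, and let $G$ be the pro-$p$ completion of $\pi_1X$.*

1. *Suppose that $\dim X\le2$ and $\chi(X)\le0$. Then $X$ is $p$-good if and only if every open subgroup of $G$ can be generated by two elements.*
2. *Suppose that $X=A\vee B$, where neither $A$ nor $B$ is $\mathbb F_p$-acyclic. Then $X$ is $p$-good if and only if $G$ is finite.*

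### 1.4. Low-dimensional topology

Theorem C(1) applies to every compact $3$-manifold with non-empty boundary and no spheres or projective planes in the boundary. For links the answer is explicit.

**Remark 1.3.** The complement of a link in $S^3$ is $p$-good if and only if the link is a knot, or has two components with linking number prime to $p$.

**Remark 1.4.** If a closed connected $3$-manifold is $p$-good, then the pro-$p$ completion of its fundamental group is $p$-adic analytic.

We do not prove the converse of Remark 1.4. Nor do we answer Mislin's question for all pro-$p$ groups, or classify all $p$-good finite complexes.

### 1.5. The method

The starting point is the rank argument of Basok, Ivanov and Mikhailov [BIM]. They push $H_2$ of a pronilpotent completion into the coinvariants of the exterior square of the lamplighter module. A finite chain produces only tensors of finite rank there, and a lacunary series of larger rank gives a contradiction.

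We keep the coinvariants and the comparison of ranks. The lamplighter module is replaced by the finite modules $V/\Phi(V)$, where $V$ runs over the open normal subgroups. The lacunary series is replaced by counting. A fixed finite chain has only a polynomial number of images in $G/V$, while a surface has exponentially many deformations in the direction of $V/\Phi(V)$.

Several other ingredients are borrowed. The use of countably many compact sets comes from the Baire argument of [IM2]. The form attached to a surface is the cup product form studied by Goldman [Go]. The counting resembles the rectangle method of communication complexity. Section 3 uses Vinberg's filtered form of the Golod–Shafarevich argument, and Lemma 3.3 is modelled on the weighted Schreier formula of Ershov and Jaikin-Zapirain [EJ]. The passage from $3$-manifolds to Golod–Shafarevich groups is due to Lubotzky [Lu].

### 1.6. Structure of the paper

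Section 2 contains the technical core, Theorem 2.1. It bounds the coinvariants of the tensor square of $V/\Phi(V)$ when $H_2(G)$ is countable, and Theorem B follows from it. Section 3 shows that Golod–Shafarevich groups violate this bound. Theorem A and Corollary 1.2 are deduced in Section 4. Section 5 treats spaces, and Section 6 proves the remarks.

## 2. A technical result about bilinear forms

### 2.1. Formulation

For an open normal subgroup $V$ of a finitely generated pro-$p$ group $G$, put
$$M_V=V/\Phi(V)=V/V^p[V,V].$$
Conjugation makes $M_V$ an $\mathbb F_p[G/V]$-module of dimension $d(V)$. Tensor products carry the diagonal action, and $T_G$ denotes the coinvariants of a module $T$. Let $k$ be an algebraic closure of $\mathbb F_p$.

**Theorem 2.1.** *Suppose that $H_2(G)$ is countable. There is a constant $C$ such that, for every proper open normal subgroup $V$:*

1. *every $G$-invariant bilinear form on $M_V\otimes k$ has rank at most $C\log|G:V|$;*
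2. *$\dim(M_V\otimes M_V)_G\le C\log^2|G:V|$.*

The forms are not assumed to be symmetric or alternating.

### 2.2. The form attached to a surface

Let $F_g$ be the free group on $z_1,\dots,z_{2g}$, and put $w_g=[z_1,z_2]\cdots[z_{2g-1},z_{2g}]$. Since $w_g$ is a product of commutators, the normalized bar complex of $F_g$ contains a $2$-chain $c_g$ with $\partial c_g=[w_g]$.

Let $T$ be a $k[F_g]$-module with an invariant bilinear form $\beta$. For $1$-cocycles $u,u'\colon F_g\to T$, the cup product
$$(u\cup u')[x|y]=\beta(u(x),xu'(y))$$
is a $2$-cocycle with values in $k$. Set
$$B_g(u,u')=\langle u\cup u',c_g\rangle .$$
Evaluation on the generators identifies the space of cocycles with $T^{2g}$, so $B_g$ is a bilinear form on $T^{2g}$.

**Lemma 2.2.** *If $T$ is finite-dimensional and $F_g$ acts through a finite $p$-group $Q$, then $\operatorname{rk}B_g=2g\operatorname{rk}\beta$.*

*Proof.* Fox calculus gives $u(x)=\sum_i(\partial x/\partial z_i)\,u(z_i)$. By invariance of $\beta$,
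$$B_g(u,u')=\sum_{i,j}\beta\bigl(u(z_i),\Theta_{ij}u'(z_j)\bigr)$$
for a matrix $\Theta$ over $\mathbb F_p[F_g]$ that does not depend on $T$ or $\beta$.

Take $T=k$ with trivial action. The chain $c_g$ represents a fundamental class of the closed surface of genus $g$. So the augmentation of $\Theta$ is the matrix of the cup product form of that surface, and it is invertible. The ring $\mathbb F_p[Q]$ is local, and its maximal ideal is the augmentation ideal. Hence $\Theta$ is invertible over $\mathbb F_p[Q]$, and $B_g$ has the same rank as the sum of $2g$ copies of $\beta$. ∎

### 2.3. Proof of Theorem 2.1(1)

Put $d=d(G)$ and $g=d+1$. Let $\Sigma$ be the quotient of $F_g*F_d$ by the relation $w_g=w_d$, and let $\kappa\in H_2(\Sigma)$ be the class of $c_g-c_d$.

Every element of $[G,G]$ is a product of $d$ commutators [DDMS, proof of Proposition 1.19]. Therefore every homomorphism $F_g\to G$ extends to $\Sigma$.

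*Step 1: one finitely presented group accounts for a set of positive measure.* Every group is a filtered colimit of finitely presented groups, and homology commutes with filtered colimits. For each $\zeta\in H_2(G)$ we may therefore fix a finitely presented group $\Pi_\zeta$, a homomorphism $\rho_\zeta\colon\Pi_\zeta\to G$, and a class $\tilde\zeta\in H_2(\Pi_\zeta)$ mapping to $\zeta$.

Call $(\zeta,\Pi,\iota)$ a *witness* if $\Pi$ is finitely presented and $\iota\colon\Sigma*\Pi_\zeta\to\Pi$ is a homomorphism with $\iota_*\kappa=\iota_*\tilde\zeta$. Since $H_2(G)$ is countable, there are only countably many witnesses up to isomorphism. To each witness attach the compact set
$$\mathcal R=\{\rho\in\operatorname{Hom}(\Pi,G):\ \rho\iota|_{\Pi_\zeta}=\rho_\zeta\}$$
and its compact image $P\subseteq\operatorname{Hom}(F_g,G)=G^{2g}$.

The sets $P$ cover $G^{2g}$. Indeed, extend a given homomorphism $F_g\to G$ to $f\colon\Sigma\to G$, and put $\zeta=f_*\kappa$. The map $(f,\rho_\zeta)\colon\Sigma*\Pi_\zeta\to G$ kills $\kappa-\tilde\zeta$. So it factors through a finitely presented group in which this class is already zero.

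Fix a witness for which $P$ has normalized Haar measure $\mu>0$, and let $\Pi$ have $n$ generators. These choices do not depend on $V$.

*Step 2: there are many cocycles.* Put $Q=G/V$, $M=M_V$ and
$$\varepsilon=n\log|Q|+\log(1/\mu).$$
The image of $P$ in $(G/\Phi(V))^{2g}$ has at least $\mu|M|^{2g}$ elements. There are at most $|Q|^n$ homomorphisms $\Pi\to Q$. Hence there is a subset $\mathcal R'\subseteq\mathcal R$ whose members all agree modulo $V$, and whose image in $(G/\Phi(V))^{2g}$ has at least $p^{-\varepsilon}|M|^{2g}$ elements.

Choose $\rho_0\in\mathcal R'$ and let $\Pi$ act on $M$ through $\rho_0$. For $\rho\in\mathcal R'$ the function
$$u_\rho(x)=\rho(x)\rho_0(x)^{-1}\Phi(V)$$
is a cocycle $\Pi\to M$ that vanishes on $\iota(\Pi_\zeta)$. Its restriction to $F_g$ determines the image of $\rho$ in $(G/\Phi(V))^{2g}$.

Let $\mathcal Z$ be the vector space of all cocycles $\Pi\to M$ that vanish on $\iota(\Pi_\zeta)$. We have shown that the image of the restriction map $\mathcal Z\to M^{2g}$ has codimension at most $\varepsilon$.

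*Step 3: comparison of ranks.* Let $\beta$ be an invariant form on $M\otimes k$, and let $u,u'\in\mathcal Z\otimes k$. The cocycle $u\cup u'$ vanishes on $\iota(\Pi_\zeta)$. So it evaluates to zero on $\iota_*\tilde\zeta=\iota_*\kappa$, which means that
$$B_g(u|_{F_g},u'|_{F_g})=B_d(u|_{F_d},u'|_{F_d}).$$

Regard both sides as forms on $\mathcal Z\otimes k$. By Lemma 2.2, the right side has rank at most $2d\operatorname{rk}\beta$. Restricting a form to a subspace of codimension at most $\varepsilon$ lowers its rank by at most $2\varepsilon$. So the left side has rank at least $2g\operatorname{rk}\beta-2\varepsilon$.

Since $g=d+1$, we obtain $\operatorname{rk}\beta\le\varepsilon$. As $\log|Q|\ge1$, this proves (1). ∎

### 2.4. Proof of Theorem 2.1(2)

Now write $M=M_V\otimes k$, and let $\mathcal B$ be the space of invariant forms on $M$. Then $\dim\mathcal B=\dim(M_V\otimes M_V)_G$, and every member of $\mathcal B$ has rank at most $\varepsilon$. A non-degenerate form on $M_G$ pulls back to a member of $\mathcal B$, so $\dim M_G\le\varepsilon$.

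Choose $\beta\in\mathcal B$ of maximal rank $r$. Its left and right radicals $L$ and $R$ are submodules of codimension $r$. We claim that
$$\beta'(L,R)=0\qquad\text{for all }\beta'\in\mathcal B .$$
This is an observation of Flanders [Fl]. Take $a_1,\dots,a_r$ and $b_1,\dots,b_r$ with $\Delta=\det\beta(a_i,b_j)\ne0$, and take $a\in L$, $b\in R$. The determinant of $\beta+\lambda\beta'$ on $(a_1,\dots,a_r,a)\times(b_1,\dots,b_r,b)$ vanishes for every $\lambda\in k$. Its coefficient of $\lambda$ is $\Delta\beta'(a,b)$, and $k$ is infinite. This proves the claim.

Restricting forms to $L\times M$ now gives
$$\dim\mathcal B\le\dim(L\otimes M/R)_G+\dim(M/L\otimes M)_G .$$
By Nakayama's lemma a $k[Q]$-module $T$ is generated by $\dim T_G$ elements. Hence $\dim(T\otimes T')_G\le\dim T_G\cdot\dim T'$. Moreover,
$$\dim L_G\le\dim M_G+\dim H_1(Q;M/L)\le(1+d)\varepsilon .$$
Thus $\dim\mathcal B\le(d+2)\varepsilon^2$. ∎

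### 2.5. Proof of Theorem B

Let $Q$ be a finite $p$-group and $T$ a finite $\mathbb F_p[Q]$-module. Then $T$ is a quotient of a free module of rank $\dim T_Q$. So every subgroup $Q'\le Q$ satisfies
$$\dim T_{Q'}\le|Q:Q'|\dim T_Q. \tag{2.1}$$
Take $Q=G/V$, $Q'=1$ and $T=M_V\otimes M_V$. Theorem 2.1(2) gives $d(V)^2\le C|G:V|\log^2|G:V|$. ∎

## 3. Golod–Shafarevich groups

Throughout this section $G$ has a presentation satisfying (1.1), with $t$ and $\delta$ fixed. Put $\Lambda=\mathbb F_p[[G]]$, let $I$ be its augmentation ideal, and put $a_n=\dim I^n/I^{n+1}$.

### 3.1. Background

We use three classical results; see [Ko, Chapter 7], [DDMS, Chapter 12] and [E2].

*The Golod–Shafarevich theorem.* The series $\sum a_n\tau^n$ diverges at every $\tau\in(0,1)$ for which the inequality (1.1) holds. In particular $G$ is infinite.

*The Fox presentation.* As a profinite right $\Lambda$-module, $I$ has generators $x_i-1$ and one defining relation for each $r_j$. This relation is $\sum_i(x_i-1)\,\partial_ir_j=0$, where the Fox derivatives $\partial_ir_j$ lie in $I^{\deg r_j-1}$.

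*Jennings' theorem.* Refine the Zassenhaus filtration $D_n=G\cap(1+I^n)$ to a chain $G=N_0>N_1>\cdots$ with all indices equal to $p$. Its terms are normal. Choose $y_i\in N_{i-1}\setminus N_i$, and define $e_i$ by $y_i\in D_{e_i}\setminus D_{e_i+1}$. Give the monomial
$$(y_1-1)^{k_1}\cdots(y_j-1)^{k_j},\qquad 0\le k_i<p, \tag{3.1}$$
the degree $\sum k_ie_i$. These monomials form a basis of $\mathbb F_p[G/N_j]$. Those of degree at least $n$ span the $n$-th power of its augmentation ideal.

Put
$$s_j=\sum_{i\le j}t^{e_i},\qquad h_j=\prod_{i\le j}\bigl(1+t^{e_i}+\dots+t^{(p-1)e_i}\bigr).$$
Since $1+x\ge2^x$ on $[0,1]$, we have $h_j\ge2^{s_j}$.

**Lemma 3.1.** *$s_j/\log j\to\infty$.*

*Proof.* By continuity, (1.1) holds at some $\tau_0<t$. Choose $\tau$ with $\tau_0<\tau<t$. The sequence $a_n$ is submultiplicative, and $\sum a_n\tau_0^n$ diverges. Fekete's lemma therefore gives $a_n\ge\tau_0^{-n}$ for all $n$. By Jennings' theorem,
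$$(\tau/\tau_0)^n\le a_n\tau^n\le\prod_{e_i\le n}(1-\tau^{e_i})^{-1}\le\exp\Bigl(\frac1{1-\tau}\sum_{e_i\le n}\tau^{e_i}\Bigr).$$
So $\sum_{e_i\le n}\tau^{e_i}\ge cn$ for a constant $c>0$. Since $(t/\tau)^{e_i}\to\infty$, it follows that
$$\frac1n\sum_{e_i\le n}t^{e_i}\to\infty .$$

At most $a_n\le d^n$ indices $i$ have $e_i=n$, so $\log j=O(e_j)$. Finally, $s_j\ge\sum_{e_i\le e_j-1}t^{e_i}$. ∎

### 3.2. Weighted dimension

A *filtered space* is a finite-dimensional $\mathbb F_p$-space $T=T_0\supseteq T_1\supseteq\cdots$ with $T_n=0$ for large $n$. Define
$$h(T)=\sum_{n\ge0}t^n\dim T_n/T_{n+1}=(1-t)\sum_{n\ge0}t^n\dim T/T_{n+1}.$$
These two formulas give the following properties.

**(a)** The function $h$ is additive on a subspace and its quotient, with the induced filtrations. It is multiplicative on tensor products.

**(b)** Suppose that $T$ is spanned by the images of linear maps $T^{(i)}\to T$ that send $T^{(i)}_n$ into $T_{n+k_i}$ for all $n$. Then $h(T)\le\sum_it^{k_i}h(T^{(i)})$.

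A *filtered module* is a filtered space $S$ with a continuous left action of $G$ such that $IS_n\subseteq S_{n+1}$. An example is $\mathbb F_p[G/N_j]$, filtered by the powers of its augmentation ideal. Its weighted dimension is $h_j$. A tensor product of filtered modules is a filtered module.

For a filtered module $S$, put $D(S)=I\otimes_\Lambda S$ and
$$D(S)_n=\sum_i(x_i-1)\otimes S_{n-1},$$
where $S_{-1}=S$. Since $I^m=\sum_i(x_i-1)I^{m-1}$, we have
$$I^m\otimes S_n\subseteq D(S)_{m+n}\qquad(m\ge1). \tag{3.2}$$

**Lemma 3.2.** *$h(D(S))\ge(1+\delta)h(S)$.*

*Proof.* Shift the filtration of $S^d$ by one, so that $h(S^d)=dt\,h(S)$. By the Fox presentation, $D(S)$ is the filtered quotient of $S^d$ by the images of the maps $a\mapsto(\partial_ir_j\,a)_i$. The $j$-th map raises the filtration by $\deg r_j$, and all but finitely many of the maps are zero. By (b), their images span a subspace of weighted dimension at most $\sum_jt^{\deg r_j}h(S)$. Now apply (a) and (1.1). ∎

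### 3.3. The tensor square

**Lemma 3.3.** *Let $j\le l$, and put $U=N_j$, $V=N_l$ and $M=M_V$. If $\delta h_j-s_l\ge1$, then*
$$\dim(M\otimes M)_U\ge\delta h_l .$$

*Proof.* We first filter $M$. Put $Q=G/V$ and let $I_Q$ be the augmentation ideal of $\mathbb F_p[Q]$. There is the standard exact sequence
$$0\to M\to D(\mathbb F_p[Q])\to I_Q\to0,$$
in which $v\in V$ goes to $(v-1)\otimes1$.

Right multiplication by $I_Q$ raises the filtration of the middle term. Right multiplication by $q\in Q$ restricts on $M$ to conjugation by $q^{-1}$. So the induced filtration makes $M$ a filtered module. The induced filtration on $I_Q$ is given by its powers, so $h(I_Q)=h_l-1$. By (a) and Lemma 3.2,
$$h(M)\ge\delta h_l. \tag{3.3}$$

Now put $S=\mathbb F_p[G/U]\otimes M$, so that $h(S)=h_jh(M)$. Identify $M$ with $1\otimes M$. It is a $U$-submodule that generates $S$ over $\Lambda$. As a right $\mathbb F_p[[U]]$-module, $I$ is generated by

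- the monomials (3.1) other than $1$;
- the elements $y_i-1$ with $j<i\le l$;
- the elements $v-1$ with $v\in V$.

Hence $D(S)$ is spanned by the tensors $\lambda\otimes a$, where $\lambda$ is in this list and $a\in M$. Let $\mathcal V$ be the span of the tensors of the third kind. Apply (b), using (3.2) for the first two kinds and placing $\mathcal V$ in degree zero. This gives
$$h(D(S))\le(h_j-1+s_l)\,h(M)+\dim\mathcal V .$$
Together with Lemma 3.2, it follows that
$$\dim\mathcal V\ge(\delta h_j-s_l)\,h(M)\ge h(M). \tag{3.4}$$

The group $V$ acts trivially on $M$. So $(v-1)\otimes a$ is additive in $v$, and it defines a surjection $M\otimes M\to\mathcal V$. For $u\in U$ we have
$$(uvu^{-1}-1)\otimes ua=u(v-1)\otimes a=(v-1)\otimes a+(u-1)\otimes(v-1)a=(v-1)\otimes a .$$
Thus the surjection factors through $(M\otimes M)_U$. The lemma follows from (3.3) and (3.4). ∎

**Theorem 3.4.** *For a Golod–Shafarevich group $G$, the ratio*
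$$\dim(M_V\otimes M_V)_G\,/\,\log^2|G:V|$$
*is unbounded as $V$ runs over the proper open normal subgroups.*

*Proof.* Take $j$ large, and let $l$ be the least index with $s_l\ge j^2$. Then $l>j$ and $s_l\le j^2+1$.

By Lemma 3.1, $h_j\ge2^{s_j}\ge j^3$ for large $j$. So $\delta h_j-s_l\ge1$. For $V=N_l$, Lemma 3.3 and (2.1) give
$$\dim(M_V\otimes M_V)_G\ge p^{-j}\delta h_l\ge\delta\,p^{-j}\,2^{j^2}.$$

On the other hand, $\log|G:V|=l$, and Lemma 3.1 gives $\log l=o(s_l)=o(j^2)$. So $l^2=2^{o(j^2)}$, and the ratio tends to infinity with $j$. ∎

## 4. Proof of Theorem A

Suppose that $H_2(G)$ is countable, and let $U$ be an open subgroup that maps onto a Golod–Shafarevich group $\bar G$. The module $\mathbb F_p[G/U]$ has a finite filtration with trivial quotients. Hence $H_2(U)=H_2(G;\mathbb F_p[G/U])$ is countable, and Theorem 2.1 applies to $U$.

Let $\bar V$ be a proper open normal subgroup of $\bar G$, and let $V$ be its preimage in $U$. Then $|U:V|=|\bar G:\bar V|$, and $(M_V\otimes M_V)_U$ maps onto $(M_{\bar V}\otimes M_{\bar V})_{\bar G}$. So the bound of Theorem 2.1(2) holds for $\bar G$. This contradicts Theorem 3.4. ∎

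*Proof of Corollary 1.2.* The implication (1)⇒(2) is trivial. If (2) holds, then $H^2(G)$ is finite because $G$ is finitely presented, and (3) follows.

Assume (3), and let $U$ be open. By the Reidemeister–Schreier theorem, $U$ has positive deficiency. So a minimal presentation of $U$ has $d=d(U)$ generators and at most $d-1$ relators, all of degree at least $2$. If $d\ge3$, then
$$dt-1-(d-1)t^2=(1-t)\bigl((d-1)t-1\bigr)>0\qquad\text{at }t=2/3,$$
which contradicts Theorem A. This proves (4).

Assume (4). Then $G$ has rank at most $2$, so it has an open normal uniform subgroup of dimension at most $2$ [DDMS, Chapters 3 and 4]. Such a subgroup is poly-$\mathbb Z_p$. Mislin's theorem [FKRS, Theorem 2.10] now shows that the comparison maps are isomorphisms in all degrees, both in cohomology and in homology. ∎

## 5. Bad spaces

### 5.1. Background about completion

Let $X$ be a connected finite complex, and let $G$ be the pro-$p$ completion of $\pi_1X$. We use the following facts from [BK].

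**(i)** The space $X^\wedge$ is the limit of a natural tower of fibrations whose terms have finite $p$-groups as homotopy groups, and $\pi_1X^\wedge=G$. It may be computed from any such tower under $X$ that induces a pro-isomorphism in homology [BK, III.6 and Chapter IV]. A connected space with finitely many non-zero homotopy groups, all finite $p$-groups, is complete.

**(ii)** Homology isomorphisms induce equivalences of completions [BK, I.5.5]. If $\tilde H_i(X)=0$ for $i<m$, then $X^\wedge$ is $(m-1)$-connected [BK, I.6.1]. If $H_1(X)=0$, then $X$ is $p$-good [BK, VII.3.2].

**(iii)** Let $\tilde X\to X$ be a regular covering whose group $Q$ is a finite $p$-group. Then $\tilde X^\wedge$ is the corresponding covering of $X^\wedge$ [BK, II.5.1]. Consequently $X$ is $p$-good if and only if $\tilde X$ is. For one direction, filter $\mathbb F_p[Q]$ with trivial quotients. For the other, compare the spectral sequences of the two coverings.

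By Hopf's theorem, $H_2(X^\wedge)$ maps onto $H_2(G)$. Therefore
$$X\text{ is }p\text{-good}\ \Longrightarrow\ H_2(G)\text{ is finite}. \tag{5.1}$$
For an open subgroup $U\le G$, let $X_U$ be the corresponding finite covering of $X$. Then $\dim H_1(X_U)=d(U)$.

### 5.2. Proof of Theorem C(1)

The group $G$ has positive deficiency. So the condition is necessary, by (5.1) and Corollary 1.2.

Conversely, suppose that $d(U)\le2$ for all open $U$, and put $\Lambda=\mathbb F_p[[G]]$. Since $\chi(X_U)\le0$, we have $\dim H_2(X_U)\le1$. Hence $H_2(X;\Lambda)=\varprojlim H_2(X_U)$ has dimension at most $1$, and $G$ acts trivially on it.

This module is a submodule of the free module $C_2(X;\Lambda)$. The group $G$ is infinite, so $\Lambda$ has no non-zero invariants. Thus $H_2(X;\Lambda)=0$. Also $H_1(X;\Lambda)=\varprojlim U/\Phi(U)=0$.

So $C_*(X;\Lambda)$ is a free resolution of $\mathbb F_p$, and $H_*(X)\cong H_*^{\rm cont}(G)$. By (i), $X^\wedge$ is the homotopy limit of the spaces $K(G/U,1)$, which is $K(G,1)$. The proof of Corollary 1.2 gives $H_*(G)\cong H_*^{\rm cont}(G)$. Therefore $X$ is $p$-good. ∎

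### 5.3. The rank argument in higher degrees

**Proposition 5.1.** *Let $A$ and $B$ be connected finite complexes. Suppose that the pro-$p$ completion of $\pi_1A$ is infinite, that $H_1(B)=0$, and that $\tilde H_*(B)\ne0$. Then $X=A\vee B$ is $p$-bad.*

*Proof.* Let $m\ge2$ be the least degree with $\tilde H_m(B)\ne0$. Put $Y=X^\wedge$, and suppose that $H_*(X)\to H_*(Y)$ is an isomorphism.

All complexes below are connected and pointed. By (i), for a finite complex $L$ the set $[L,Y]$ of pointed homotopy classes is an inverse limit of finite sets. So it is compact, and maps between finite complexes induce continuous maps.

*Step 1: null-homologous spheres bound uniformly.* Let $\mathcal N$ be the kernel of the Hurewicz map $\pi_{2m-1}Y\to H_{2m-1}(Y)$. It has finite index. Suppose that $L$ is finite and that $\alpha\in\pi_{2m-1}L$ has zero image in $H_{2m-1}(L)$. Put
$$P(L,\alpha)=\{f_*\alpha:\ f\in[L,Y]\}.$$
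These sets are compact, contain $0$, and cover $\mathcal N$. There are countably many of them, and
$$P(L,\alpha)\pm P(L',\alpha')=P(L\vee L',\alpha\pm\alpha').$$

By Baire's theorem one of these sets has an interior point. Its difference set contains an open subgroup, which has finitely many cosets in $\mathcal N$. A finite wedge therefore gives a pair with $P(L_0,\alpha_0)=\mathcal N$. Replace $L_0$ by $L_0\vee X$. Let $c$ be the number of $m$-cells of $L_0$, and put $g=c+1$.

*Step 2: one finite complex accounts for a set of positive measure.* Let $W$ be the connected sum of $g$ copies of $S^m\times S^m$, with an open disc removed and the base point on the boundary. Then $[W,Y]=(\pi_mY)^{2g}$. Form $K$ by attaching $W$ to $L_0$ along $\alpha_0\colon\partial W\to L_0$.

Let $\kappa\in H_{2m}(K,L_0)$ be the fundamental class of $(W,\partial W)$. It lifts to $H_{2m}(K)$, because $\alpha_0$ is null-homologous.

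The restriction to $\partial W$ of any map $W\to Y$ lies in $\mathcal N$. So, up to homotopy, the map extends to $K$, and we may choose the extension to be the completion map on $X\subset L_0$. Since $H_{2m}(X)\to H_{2m}(Y)$ is onto, some lift of $\kappa$ dies in $Y$. The map therefore extends further, to a finite complex $L\supset K$ in which $\kappa$ maps to zero in $H_{2m}(L,L_0)$.

There are countably many such $L$ up to homotopy equivalence relative to $K$. Fix one for which the image of $[L,Y]$ in $(\pi_mY)^{2g}$ has Haar measure $\mu>0$. Let $\pi_1L$ have $n$ generators.

*Step 3: a large module.* Let $Q$ be a finite $p$-group quotient of $\pi_1A$, and put $M=\mathbb F_p[Q]$. Let $E$ be the Borel construction of $Q$ acting on $K(M,m)$.

Map $A$ to $K(Q,1)\subset E$. Map $B$ to $K(M,m)\subset E$ by $\xi\otimes1$, where $0\ne\xi\in H^m(B)$. The space $E$ is complete, so we obtain a map $Y\to E$ and a continuous equivariant homomorphism $\pi_mY\to M$.

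By (ii) and the Hurewicz theorem, the image of this homomorphism contains $1$. Since $\pi_1Y$ maps onto $Q$, the homomorphism is onto.

*Step 4: counting.* Each map $L\to Y\to E$ determines a homomorphism $\pi_1L\to Q$ and a class in the twisted cohomology $H^m(L;M)$. The restrictions of these classes to $W$ take at least $\mu|M|^{2g}$ values in $H^m(W;M)=M^{2g}$.

There are at most $|Q|^n$ homomorphisms $\pi_1L\to Q$. For one of them, the image of $H^m(L;M)$ in $M^{2g}$ has codimension at most $n\log|Q|+\log(1/\mu)$. Also $\dim H^m(L_0;M)\le c|Q|$. So the image $J$ of $H^m(L,L_0;M)$ in $H^m(W,\partial W;M)=M^{2g}$ has codimension at most
$$c|Q|+n\log|Q|+\log(1/\mu).$$

The module $M$ has a non-degenerate invariant form, for which $Q$ is an orthonormal basis. Combined with the cup product on $(W,\partial W)$, it gives a non-degenerate form on $M^{2g}$. This form vanishes on $J\times J$, because $\kappa$ is zero in $H_{2m}(L,L_0)$. Hence $J$ has codimension at least $g|Q|$.

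Since $g=c+1$, we obtain $|Q|\le n\log|Q|+\log(1/\mu)$. This fails for large $Q$. ∎

### 5.4. Proof of Theorem C(2)

If $G$ is finite, then the covering of $X$ with group $G$ has $H_1=0$. So $X$ is $p$-good by (ii) and (iii).

Let $G$ be infinite. If $H_1(A)=0$ or $H_1(B)=0$, apply Proposition 5.1.

Otherwise, choose maps of $\pi_1A$ and $\pi_1B$ onto $\mathbb Z/p$, and pass to the resulting covering of $X$ with group $(\mathbb Z/p)^2$. Up to homotopy, it is a wedge of $(p-1)^2$ circles, $p$ copies of a $p$-fold covering of $A$, and $p$ copies of a $p$-fold covering of $B$. A $p$-fold covering of $A$ has Euler characteristic divisible by $p$, so it is not acyclic. By (iii), it is therefore enough to treat $X=S^1\vee B$ with $B$ not acyclic.

If $H_1(B)=0$, Proposition 5.1 applies again. If $H_1(B)\ne0$, then $G$ maps onto $\mathbb Z/p\wr\mathbb Z/q$ for every power $q$ of $p$. The preimage $V$ of the base group has $d(V)\ge q=|G:V|$. By Theorem B, $H_2(G)$ is uncountable, and $X$ is $p$-bad by (5.1). ∎

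## 6. Proofs of Remarks

*Proof of Remark 1.1.* Let $\Gamma=R\rtimes\mathbb Z^2$, where
$$R=\mathbb F_p[u^{\pm1},v^{\pm1}]/(v-u^2+u-1)$$
and the generators of $\mathbb Z^2$ act by $u$ and $v$. The Newton polygon of the relation is a triangle, so no two of its edges are parallel. Hence $R$ is tame, and $\Gamma$ is finitely presented by the theorem of Bieri and Strebel [BS].

Let $G$ be the pro-$p$ completion of $\Gamma$. For a finitely presented metabelian group, the map $H_2(\Gamma)\to H_2(G)$ is onto [IM1]. So $H_2(G)$ is finite.

For a power $q$ of $p$, the substitution $u=1+x$, $v=1+x+x^2$ maps $G$ onto $\mathbb F_p[x]/(x^q)\rtimes(\mathbb Z/q)^2$. The kernel $V$ of the map to $(\mathbb Z/q)^2$ satisfies $d(V)\ge q=|G:V|^{1/2}$. ∎

*Proof of Remark 1.3.* The complement $X$ has the homotopy type of a finite $2$-complex with $\chi=0$, and $d(G)$ is the number of components. So links with at least three components have $p$-bad complements.

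For a knot, a meridian induces a homology isomorphism $S^1\to X$. For two components with linking number prime to $p$, a boundary torus induces a homology isomorphism $S^1\times S^1\to X$. The circle and the torus are $p$-good, so $X$ is $p$-good in both cases.

Finally, suppose that there are two components and that $X$ is $p$-good. By Section 5.2, $H^*(X)=H^*_{\rm cont}(G)$, and $G$ has cohomological dimension at most $2$. In particular $G$ is torsion-free. It is analytic of dimension at most $2$ and maps onto $\mathbb Z_p^2$, so $G=\mathbb Z_p^2$. The cup product on $H^1(X)$ is therefore non-zero, and this product is given by the linking number modulo $p$. ∎

*Proof of Remark 1.4.* Let $U$ be an open subgroup of $G$, and put $d=d(U)$. The closed $3$-manifold $X_U$ has Euler characteristic zero, so $\dim H^2(X_U)\le d$. The group $H^2_{\rm cont}(U)$ embeds in $H^2(X_U)$. Hence a minimal presentation of $U$ has at most $d$ relators.

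If $d\ge5$, then (1.1) holds at $t=1/2$, which contradicts Theorem A and (5.1). So $G$ has rank at most $4$, and it is $p$-adic analytic [DDMS]. ∎
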